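# A short proof of Galiay's theorem on transverse groups and causally convex cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galiay characterized the finitely generated transverse groups that preserve a proper domain in the Shilov boundary of a tube domain by the existence of a cocompact causally convex core. We give a short proof of the full theorem. It uses no invariant metric, projective embedding, chain of photons or orbit classification.

## 1. The theorem

Let $G$ be a simple Hermitian Lie group of tube type and real rank $r$, with Shilov boundary $M=G/P$. As in [G1], the map $G\to\operatorname{Aut}(\mathfrak g)$ has finite kernel, and $G$ need not be connected. We recall the definitions of [G1].

Let $Z_z$ be the set of points not transverse to $z\in M$. For $X\subset M$, put
$$X^*=\{z\in M: Z_z\cap X=\emptyset\}.$$
A set is *transverse* if its distinct points are pairwise transverse. A *domain* $\Omega$ is a nonempty connected open set. It is *proper* if $(\overline\Omega)^*\ne\emptyset$, and *dually convex* if every point of $\partial\Omega$ lies on $Z_z$ for some $z\in\Omega^*$.

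Each affine chart $M\smallsetminus Z_z$ carries a causal order $\le$, canonical up to reversal. Its order intervals are the closed diamonds. A connected set is *causally convex* if it lies in an affine chart and contains $\{w:x\le w\le y\}$ whenever it contains $x$ and $y$. Lemma 4 will show that the choice of chart does not matter.

A sequence $(g_n)$ in $G$ *contracts with pair* $(a,b)$ if $g_n\to a$ locally uniformly on $M\smallsetminus Z_b$. The *limit set* $\Lambda$ of a subgroup $\Gamma$ consists of the points $a$ obtained in this way from sequences in $\Gamma$. Let $\mu$ be the Cartan projection and $\alpha_r$ the simple root defining $P$. The group $\Gamma$ is *$P$-divergent* if $\alpha_r(\mu(\gamma_n))\to\infty$ for every sequence of distinct elements. It is *$P$-transverse* if moreover $\Lambda$ is transverse.

For a $\Gamma$-invariant domain $\Omega$, put
$$\Lambda^{\rm orb}_\Omega=\bigcup_{x\in\Omega}\big(\overline{\Gamma x}\smallsetminus\Gamma x\big).$$
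A *convex core* of $(\Omega,\Gamma)$ is a nonempty, connected, causally convex, invariant set $C$, closed in $\Omega$, whose ideal boundary $\partial_iC=\overline C\smallsetminus C$ contains $\Lambda_\Omega^{\rm orb}$.

**Theorem** (Galiay [G1, Theorem 1.7]). *For a discrete subgroup $\Gamma\le G$, the following are equivalent.*

1. *$\Gamma$ is finitely generated and $P$-transverse, preserves a proper domain in $M$, and $|\Lambda|\ge3$.*
2. *There is a proper, causally convex, invariant domain $\Omega$ such that $\Gamma$ acts cocompactly on a convex core $C$ of $(\Omega,\Gamma)$ whose ideal boundary is transverse and has at least three points.*
3. *The same holds for a proper, dually convex, invariant domain $\Omega'$ and a convex core $C'$ of $(\Omega',\Gamma)$.*

*For any such domains and cores, $\partial_iC=\Lambda=\Lambda^{\rm orb}_\Omega=\Lambda^{\rm orb}_{\Omega'}=\partial_iC'$.*

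### Previous work and what is new

The only previous proof I know is the one in [G1, §§3, 5, 6]. One of its steps, that dual convexity implies causal convexity, has a more direct proof for $\mathrm{SO}(n,2)$ in [CG]. The lemma behind that step in [G1] answers a question of Neeb [N, Problem 9.8].

The contribution here is a simpler proof, which treats all $G$ at once and quotes no result of [G1].

| Step | In [G1] | Here |
|---|---|---|
| Divergence | Zimmer's Carathéodory metric and properness theorem [Z], and chains of photons [G2] | One limit of diagonal matrices (Lemma 2) |
| Finite generation | A projective embedding, a length metric built from the Hilbert metric, and the Švarc–Milnor lemma | Connectedness of the core |
| Dual convexity implies causal convexity | Kaneyuki's classification of orbits and their closures [K1] | Counting roots of a polynomial (Lemma 3) |
| Independence of the chart | Dual convex hulls and Guichard–Wienhard positivity | Integration along a segment (Lemma 4) |
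| Closedness and ideal boundary of the core | Separate lemmas | One formula (Lemma 1) |
| (2) ⇒ (3) | Comparison of the limit sets of two domains | Not needed, as one domain serves for both |

Several ideas are borrowed. From [G1] I keep the dual convex hull, the inclusion $\Lambda\subset\Omega^*$, the three-point sign argument, and the choice of core together with the finite set that makes it cocompact. The root count is in the style of Gårding [Gå]. Nonconstant limits of non-regular sequences appear in Kapovich–Leeb [KL]. The argument for finite generation is classical (see [M]).

## 2. Standard background

We use the Jordan algebra model of $M$, for which see [FK, Chapters III, IV, X] and [K2]. The reader may keep in mind $G=\mathrm{Sp}(2r,\mathbb R)$. There $V$ is the space of symmetric matrices, $V_+$ is the positive definite cone, and $c_i=E_{ii}$.

**(B1) The chart.** Transversality is an open, symmetric, $G$-invariant relation, and no point is transverse to itself. Fix $\infty\in M$. The chart $V=M\smallsetminus Z_\infty$ is dense in $M$. It is a Euclidean Jordan algebra of rank $r$, and its translations are induced by elements of $G$. Two points $x,y\in V$ are transverse exactly when $\det(x-y)\neq0$, where $\det$ is the Jordan determinant, a homogeneous polynomial of degree $r$. Put $V^\times=\{\det\ne0\}$.

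**(B2) The cone.** The positive cone $V_+$ is open and convex, its closure contains no line, and $\overline{V_+}\cap V^\times=V_+$. Write $x\le y$ if $y-x\in\overline{V_+}$, and $x\ll y$ if $y-x\in V_+$. The causal structure is invariant up to sign: if $g\in G$ and $x,gx\in V$, then $dg_x(V_+)=\pm V_+$.

For $x\in V$ and $v\in V_+$, all $r$ roots of $t\mapsto\det(x-tv)$ are real. When $v$ is the unit, this is the spectral theorem. Any other $v\in V_+$ is sent to the unit by a linear automorphism that multiplies $\det$ by a constant.

**(B3) The Cartan decomposition.** Every $g\in G$ is a product $k\exp(\mu(g))\,l$, with $k,l$ in a fixed compact subgroup. Here $\mu(g)=(t_1\ge\dots\ge t_r\ge0)$ and $\alpha_r=2t_r$. The middle factor acts linearly on $V$. It is diagonal in a fixed basis, with eigenvalues $e^{-t_i-t_j}$. This basis contains primitive idempotents $c_1,\dots,c_r$ with eigenvalues $e^{-2t_i}$, and $\det c_i=0$ if $r\ge2$.

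**(B4) Contraction** [KLP, §4]. If $\alpha_r(\mu(g_n))\to\infty$, then $(g_n)$ has a contracting subsequence. If $(g_n)$ contracts with pair $(a,b)$, then $(g_n^{-1})$ contracts with pair $(b,a)$.

Finally, $X^*$ is open when $X$ is compact, because transversality is open. It is closed when $X$ is open, because if $Z_z$ meets $X$, then so does $Z_{gz}=gZ_z$ for all $g$ near $1$.

## 3. From a core to a transverse group

**Lemma 1.** *Let $\Gamma\le G$ preserve a proper domain $\Omega$.*

*(a) $\Lambda\subset\partial\Omega\cap\Omega^*$.*

*(b) Suppose that $\Gamma$ is $P$-divergent. Then every sequence of distinct elements of $\Gamma$ has a subsequence converging locally uniformly on $\Omega$ to a point of $\Lambda$. The action on $\Omega$ is properly discontinuous, and for every nonempty compact $K\subset\Omega$,*
$$\overline{\Gamma K}=\Gamma K\sqcup\Lambda .$$
*In particular, $\Gamma K$ is closed in $\Omega$ and $\partial_i(\Gamma K)=\Lambda=\Lambda^{\rm orb}_\Omega$.*

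*Proof.* (a) A closed invariant set with nonempty interior contains $\Lambda$. Indeed, if $(\gamma_n)$ contracts with pair $(a,b)$, the set contains some $x\notin Z_b$, and $\gamma_nx\to a$. This applies to $\overline\Omega$. It also applies to $\Omega^*$, which contains the nonempty open set $(\overline\Omega)^*$. Since $\Omega\cap\Omega^*=\emptyset$, (a) follows.

(b) If $(\gamma_n)$ contracts with pair $(a,b)$, then $b\in\Lambda\subset\Omega^*$ by (B4) and (a). So $\gamma_n\to a$ locally uniformly on all of $\Omega$. This gives $\Lambda\subset\overline{\Gamma K}$ and, with (B4), the first assertion. Proper discontinuity follows because $\Lambda\cap\Omega=\emptyset$.

Finally, consider a limit of points $\gamma_nx_n$ with $x_n\in K$. It lies in $\Gamma K$ if $(\gamma_n)$ has a constant subsequence, and in $\Lambda$ otherwise. ∎

**Lemma 2.** *If a discrete subgroup $\Gamma$ preserves a domain $\Omega$ and $\Lambda_\Omega^{\rm orb}$ is transverse, then $\Gamma$ is $P$-divergent.*

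*Proof.* Suppose not. Then there are distinct elements $\gamma_n=k_nd_nl_n$, decomposed as in (B3), along which $t_r$ stays bounded. By discreteness $t_1\to\infty$, so $r\ge2$. Pass to a subsequence such that $k_n\to k$, $l_n\to l$, and the diagonal maps $d_n|_V$ converge to a linear map $A$. Then
$$Ac_1=0,\qquad Ac_r=\lambda c_r\ \text{ with }\lambda>0.$$
For $u$ in the nonempty open set $U=V\cap l\Omega$, we have $\gamma_nl^{-1}u\to kAu$.

We claim that $y=kAu$ lies in $\Lambda^{\rm orb}_\Omega$. For every small $s$, the point $x_s=l^{-1}(u+sc_1)$ lies in $\Omega$ and satisfies $\gamma_nx_s\to y$. As $\Gamma$ is countable, we can choose $s$ with $x_s\notin\Gamma y$. Then $y\in\overline{\Gamma x_s}\smallsetminus\Gamma x_s$, proving the claim.

Apply the claim to $u$ and to $u+sc_r$, with $s\neq0$ small. The points $kAu$ and $k(Au+s\lambda c_r)$ of $\Lambda^{\rm orb}_\Omega$ are distinct. They are not transverse, since $\det c_r=0$. This is a contradiction. ∎

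**Proof that (2) and (3) each imply (1), and of the equalities.** Let $\Omega$ and $C$ be a domain and a core as in (2) or (3). Write $C=\Gamma K$ with $K$ compact.

The set $\Lambda^{\rm orb}_\Omega\subset\partial_iC$ is transverse, so $\Gamma$ is $P$-divergent by Lemma 2. Lemma 1 now gives $\partial_iC=\Lambda=\Lambda^{\rm orb}_\Omega$, which proves the stated equalities. In particular $\Lambda$ is transverse and has at least three points.

By proper discontinuity, $S=\{\gamma:\gamma K\cap K\ne\emptyset\}$ is finite, and the family $(\gamma K)_{\gamma\in\Gamma}$ is locally finite in $\Omega$. Put $\Gamma_0=\langle S\rangle$. The sets $\Gamma_0K$ and $(\Gamma\smallsetminus\Gamma_0)K$ are disjoint and closed in $C$, and they cover $C$. Since $C$ is connected, the second is empty. Thus $\Gamma=\Gamma_0$ is finitely generated. ∎

## 4. Causal hulls

For $X\subset V$, put
$$\operatorname{hull}(X)=\{w\in V: x\le w\le y\text{ for some }x,y\in X\}.$$
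This set contains $X$, and equals its own hull by transitivity. It is connected if $X$ is, since it contains the segment from $x$ to $w$. It is compact if $X$ is, since $\overline{V_+}$ is a closed convex cone containing no line.

For $x\in V^\times$ and $v\in V_+$, let $p(x)$ be the number of positive roots of $t\mapsto\det(x-tv)$, counted with multiplicity. The roots are real and nonzero, and they vary continuously with $(x,v)$. Since $V_+$ is connected, *$p$ is independent of $v$ and locally constant on $V^\times$*. It has two further properties.

**(P1)** $p(-x)=r-p(x)$, and $p=r$ on $V_+$.

Indeed, replacing $x$ by $-x$ negates the roots, and for $x\in V_+$ we can take $v=x$.

**(P2)** If $x\ll y$ are in $V^\times$, then $p(x)\le p(y)$. The inequality is strict if $\det$ vanishes somewhere on the segment from $x$ to $y$.

Indeed, take $v=y-x$. The roots for $x$ are the roots for $y$ minus $1$. So $p(y)-p(x)$ counts the roots of $\det(y-tv)$ in $(0,1)$.

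**Lemma 3.** *If a connected set $X\subset V$ misses $Z_z$, where $z\in M$, then so does $\operatorname{hull}(X)$.*

*Proof.* Suppose that $x\le w\le y$ with $x,y\in X$ and $w\in Z_z$. The points $x,y$ lie in one component of the open set $V\smallsetminus Z_z$. Move $x$ slightly down and $y$ slightly up within this component. Then $x\ll w\ll y$, and some path joins $x$ to $y$ in $V\smallsetminus Z_z$.

These conditions persist when $(w,z)$ is replaced by $(gw,gz)$ with $g\in G$ near $1$. As $V$ is dense, we may therefore assume that $z\in V$, and after a translation that $z=0$. Now $\det w=0$. The path lies in $V^\times$, so $p(x)=p(y)$.

For small $\varepsilon>0$, the point $w'=w+\varepsilon(w-x)$ lies in $V^\times$ and satisfies $x\ll w'\ll y$. The segment from $x$ to $w'$ contains $w$. So (P2) gives $p(x)<p(w')\le p(y)$, a contradiction. ∎

**Lemma 4.** *Let $X\subset V$ be connected, and let $g\in G$ satisfy $gX\subset V$. Then $g$ maps $\operatorname{hull}(X)$ into $V$, and either preserves or reverses the order on it. Moreover, $g\operatorname{hull}(Y)=\operatorname{hull}(gY)$ for every $Y\subset X$.*

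*Proof.* Lemma 3 with $z=g^{-1}\infty$ gives $g\operatorname{hull}(X)\subset V$. The sign in $dg_x(V_+)=\pm V_+$ is constant on the connected set $\operatorname{hull}(X)$. If $x\le y$ lie in this set, so does the segment joining them, and
$$gy-gx=\int_0^1dg_{x+t(y-x)}(y-x)\,dt\ \in\ \pm\overline{V_+}.$$
So $g$ preserves or reverses the order, and $g\operatorname{hull}(Y)\subset\operatorname{hull}(gY)$. The same argument for $g^{-1}$ and $gX$ gives the reverse inclusion. ∎

Taking $Y=X$ shows that causal convexity does not depend on the chart.

## 5. From a transverse group to a core

Assume (1), and let $\Omega_0$ be a proper invariant domain. We construct one pair $(\Omega,C)$ satisfying both (2) and (3). After conjugating $\Gamma$, we may assume that $\infty$ lies in the nonempty open set $B=(\overline{\Omega_0})^*$.

**Step 1: the domain.** Since $\Omega_0^*$ is compact, $\Omega_0^{**}$ is an open invariant set containing $\Omega_0$. Let $\Omega$ be its component containing $\Omega_0$. This is an invariant domain, with the following properties.

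- *It is proper, with $\overline\Omega\subset V$.* Indeed, $B\subset\Omega_0^*$, so $\Omega$ lies in the closed set $B^*\subset\{\infty\}^*=V$.
- *It is dually convex.* A point of $\partial\Omega$ is not in $\Omega_0^{**}$, so it lies on $Z_z$ for some $z\in\Omega_0^*\subset\Omega^*$.
- *It is causally convex.* By dual convexity and Lemma 3, the connected set $\operatorname{hull}(\Omega)$ misses $\partial\Omega$. So it equals $\Omega$.

**Step 2: no point of $\Lambda$ is comparable, for $\le$, with a point of $\Omega$.** Let $b\in\Lambda$. By Lemma 1(a), $b\in V$ and $\Omega-b\subset V^\times$. So $p(x-b)$ has a constant value $p_b$ for $x\in\Omega$.

Any other $c\in\Lambda$ lies in $\overline\Omega$ and is transverse to $b$, so $p(c-b)=p_b$. By (P1),
$$p_b+p_c=r\qquad\text{for all distinct }b,c\in\Lambda .$$
Since $|\Lambda|\ge3$, every $p_b$ equals $r/2$. If $x\in\Omega$ were comparable with $b$, then $x-b$ would lie in $\pm\overline{V_+}\cap V^\times=\pm V_+$. This would give $p_b\in\{0,r\}$, which is impossible.

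**Step 3: the core.** Let $S$ be a finite generating set of $\Gamma$, and let $x_0\in\Omega$. Choose a compact connected set $K\subset\Omega$ containing $x_0$ and $Sx_0$. Since $\gamma K$ meets $\gamma sK$ for all $\gamma\in\Gamma$ and $s\in S$, the set $\Gamma K$ is connected. Put
$$C=\operatorname{hull}(\Gamma K)\subset\Omega .$$
This set is connected and causally convex. It is invariant by Lemma 4, applied with $X=\Omega$.

Let $F$ be the set of $\gamma\in\Gamma$ such that some point of $\gamma K$ is comparable with some point of $K$. It contains $1$, and it is finite. Otherwise, since comparability is a closed relation on $V$, Lemma 1(b) would give a point of $\Lambda$ comparable with a point of $K$, contrary to Step 2. Hence $K'=\operatorname{hull}(FK)$ is a compact subset of $C$.

Let $w\in C$, say $\gamma x\le w\le\gamma'y$ with $x,y\in K$ and $\gamma,\gamma'\in\Gamma$. By Lemma 4, the points $x$ and $\gamma^{-1}\gamma'y$ are comparable, and $\gamma^{-1}w$ lies between them. So $\gamma^{-1}\gamma'\in F$ and $\gamma^{-1}w\in K'$. Thus $C=\Gamma K'$, and the action on $C$ is cocompact.

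By Lemma 1(b), $C$ is closed in $\Omega$ and $\partial_iC=\Lambda=\Lambda^{\rm orb}_\Omega$. So $C$ is a convex core whose ideal boundary is transverse and has at least three points. This proves (2) and (3), and completes the proof of the theorem. ∎

## 6. Complement: the obstruction on triples

This section is not needed for the theorem. The argument of Step 2 also gives Galiay's obstruction to preserving a proper domain [G1, Theorem 1.2], with one correction to its statement.

Let $M=G/P$ now be any self-opposite flag manifold of a semisimple group. Identify $M\smallsetminus Z_\infty$ with the unipotent radical $N$ of the stabilizer of $\infty$, and let $N^\times\subset N$ be the set of points transverse to $1$. Given a pairwise transverse triple $(a,b,c)$, move $(a,c)$ to $(1,\infty)$. The *type* of the triple is the component of $N^\times$ containing the image of $b$, taken modulo the stabilizer of $(1,\infty)$. It is $G$-invariant and locally constant.

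**Proposition.** *Let $H\le G$ preserve a proper domain $\Omega$, and suppose that its limit set $\Lambda$ contains a transverse triple. Then the type of every transverse triple in $\Lambda$ is represented by a component $O$ with $O=O^{-1}$. If $\Lambda$ is transverse, all these types coincide. If $M$ is a Shilov boundary as in §1, then $r$ is even and all these triples have Maslov index $0$.*

*Proof.* Lemma 1(a) and the symmetry in (B4) hold unchanged in this setting. Assume that $\overline\Omega\subset N$. For $a\in\Lambda$, let $O_a$ be the component of $N^\times$ containing $a^{-1}\Omega$. If $b\in\Lambda$ is transverse to $a$, then $a^{-1}b\in O_a$ and $b^{-1}a\in O_b$, so $O_b=O_a^{-1}$. Hence $O_a=O_a^{-1}$ whenever $a$ belongs to a transverse triple in $\Lambda$. If $\Lambda$ is transverse, it also follows that $O_a$ is independent of $a$.

Given a transverse triple $(a,b,c)$ in $\Lambda$, choose $h_n\in H$ contracting with some pair $(c,c')$. Since $c'\in\Lambda\subset N$, we have $h_n\infty\to c$. For large $n$, the triple therefore has the same type as $(h_n^{-1}a,h_n^{-1}b,\infty)$. That type is represented by $O_{h_n^{-1}a}$, which proves the first two assertions.

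In a Shilov boundary, $O=-O$ forces $p=r/2$ on $O$, by (P1). So $r$ is even and the Maslov index $|2p-r|$ vanishes. ∎

In [G1, Theorem 1.2], the types are asserted to coincide in every self-opposite flag manifold, even when $\Lambda$ is not transverse. The following example shows that some additional hypothesis is needed.

Let $H=\mathrm{SO}_0(2,1)\times\mathrm{SO}_0(1,3)$ act on the isotropic lines of $\mathbb R^{3,4}=\mathbb R^{2,1}\oplus\mathbb R^{1,3}$. Let $u$ range over one sheet of $\langle u,u\rangle=-1$ in the first summand, and $v$ over one sheet of $\langle v,v\rangle=1$ in the second. The lines $[u+v]$ form an invariant domain. It is proper, because its closure is transverse to $[u_0-v_0]$ for any $u_0,v_0$ on these sheets. The limit set contains the isotropic lines of both summands. Three distinct lines from the first span a space of signature $(2,1)$, and three from the second span one of signature $(1,2)$. These triples have different types.

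## References

- [CG] A. Chalumeau, B. Galiay, *Proper almost-homogeneous domains of the Einstein universe*, arXiv:2407.18577.
- [FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
- [G1] B. Galiay, *Transverse groups preserving proper domains in flag manifolds*, arXiv:2507.15891 (July 2025).
- [G2] B. Galiay, *Rigidity of proper almost-homogeneous domains in positive flag manifolds*, arXiv:2407.18747.
- [Gå] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. 8 (1959), 957–965.
- [K1] S. Kaneyuki, *The Sylvester's law of inertia for Jordan algebras*, Proc. Japan Acad. Ser. A 64 (1988), 311–313.
- [K2] S. Kaneyuki, *On the causal structures of the Šilov boundaries of symmetric bounded domains*, in Prospects in Complex Geometry, Lecture Notes in Math. 1468, Springer, 1991.
- [KL] M. Kapovich, B. Leeb, *Discrete isometry groups of symmetric spaces*, arXiv:1703.02160.
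- [KLP] M. Kapovich, B. Leeb, J. Porti, *Anosov subgroups: dynamical and geometric characterizations*, Eur. J. Math. 3 (2017), 808–898.
- [M] A. M. Macbeath, *Groups of homeomorphisms of a simply connected space*, Ann. of Math. 79 (1964), 473–488.
- [N] K.-H. Neeb, *Open orbits in causal flag manifolds, modular flows and wedge regions*, arXiv:2502.11635.
- [Z] A. Zimmer, *Proper quasi-homogeneous domains in flag manifolds and geometric structures*, Ann. Inst. Fourier 68 (2018), 2635–2662.
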